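\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sGr}{\mathrm{sGr}}
\newcommand{\Id}{\mathrm{Id}_2}
\DeclareMathOperator{\im}{Im}

\title{\bf The Squared Grassmannian \\ in Polar Coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  \noindent
  We give an elementary proof of Friedman's theorem that the squared Grassmannian $\sGr(2,n)$ has maximum likelihood degree $(n-1)!/2$.
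  In polar coordinates, the likelihood equations describe $n$ repelling points on a circle, which have one equilibrium for each cyclic order.
  The same argument shows that the critical points are real, positive, and local maxima.
\end{abstract}

\section{Introduction}

A projection determinantal point process of rank two draws a random pair from $\{1,\ldots,n\}$.
It is specified by a real $2\times n$ matrix $M$ of rank two: if the columns of $M$ are $(x_i,y_i)^T$, then the pair $\{i,j\}$ has probability proportional to the square of the minor $p_{ij}=x_iy_j-x_jy_i$.
Allowing $M$ to be complex, the points $(p_{ij}^2)_{i<j}$ form a projective variety $\sGr(2,n)\subseteq\PP^{\binom n2-1}$.
This is the \emph{squared Grassmannian} of Devriendt, Friedman, Reinke, and Sturmfels \cite{DFRS}.
Throughout, $n\geq 3$.

Data for this model consist of a number $u_{ij}=u_{ji}$ for each pair.
We abbreviate
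\[
  u_i=\sum_{j\neq i}u_{ij} \qquad\text{and}\qquad N=\sum_{i<j}u_{ij}.
\]
Let $X\subset\sGr(2,n)$ be the open set on which neither a coordinate $q_{ij}$ nor the sum of the coordinates vanishes.
The \emph{log-likelihood function} on $X$ is
\begin{equation}\label{eq:L}
  L_u(q)=\sum_{i<j}u_{ij}\log q_{ij}-N\log\Big(\sum_{i<j}q_{ij}\Big).
\end{equation}
Its differential does not depend on the branches of the logarithms.
The \emph{maximum likelihood degree} (ML degree) is the number of critical points of $L_u$ on $X$ for all $u$ in a suitable nonempty Zariski open subset of $\CC^{\binom n2}$; see \cite{CHKS,HS}.
The following formula was conjectured in \cite[Conjecture 4.2]{DFRS} and established by Friedman.

\begin{theorem}[\cite{Fri}, Theorem 1.2]\label{thm:main}
  For every $n\geq3$, the variety $\sGr(2,n)$ has ML degree $(n-1)!/2$.
\end{theorem}

We prove Theorem~\ref{thm:main} by locating the critical points.
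This also recovers Friedman's result on their reality \cite[Theorem 1.3]{Fri}, in a more explicit form.

\begin{theorem}\label{thm:real}
  Let all $u_{ij}$ be positive real numbers.
  The critical points of $L_u$ on $X$ are the points $q(\theta)$ with coordinates
  \begin{equation}\label{eq:q}
    q_{ij}(\theta)=\frac{u_iu_j}{N^2}\,\sin^2(\theta_i-\theta_j),
  \end{equation}
  where $\theta_1,\ldots,\theta_n$ are real, distinct modulo $\pi$, and satisfy
  \begin{equation}\label{eq:cot}
    \sum_{j\neq i}u_{ij}\cot(\theta_i-\theta_j)=0\qquad\text{for } i=1,\ldots,n.
  \end{equation}
  There is exactly one critical point for each cyclic order of $\{1,\ldots,n\}$ up to reversal.
  Each is a strict local maximum of $L_u$ on the real points of $X$.
\end{theorem}

\begin{example}[$n=4$]
  Take $u_{ij}=1$ for all pairs, so that $u_i=3$ and $N=6$.
  The angles $0,\pi/4,\pi/2,3\pi/4$ solve \eqref{eq:cot} in any order.
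  Formula \eqref{eq:q} gives the three critical points
  \[
    (q_{12},q_{13},q_{14},q_{23},q_{24},q_{34})
    =\tfrac18(2,1,1,1,1,2),\quad \tfrac18(1,2,1,1,2,1),\quad \tfrac18(1,1,2,2,1,1).
  \]
  They correspond to the three ways of labeling a square up to symmetry.
\end{example}

The proof in \cite{Fri} is topological, and it is the only earlier proof that we know.
It uses Huh's theorem \cite{Huh} to express the ML degree as an Euler characteristic.
That number is computed by induction on $n$, by stratifying the map that deletes a column of $M$ and applying M\"obius inversion.
Reality then follows from a separate count of sign vectors.
Euler characteristics also underlie the later results on squared linear models \cite{FSW} and on the Grassmannian of lines \cite{Fri26}.
The proof below uses only calculus and linear algebra.
It needs no Euler characteristic, stratification, or induction, and it obtains reality on the way to the count.

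Our contribution is the reduction of the likelihood equations to \eqref{eq:cot}; the tools around it are classical.
Replacing the logarithm of a normalizing constant by a simpler penalty is a matrix version of the multinomial--Poisson transformation \cite{Bak}.
It leads us to tight frames with prescribed norms, whose link to projection processes appears in \cite[Section 3.2.3]{TBA}.
The scalings of the columns are also separated from their directions in \cite{Fri26}, for a different model.
Finding a unique equilibrium of repelling points by optimizing a logarithmic energy goes back to Stieltjes; see \cite[Section 6.7]{Sze}.
The same idea gives one critical point per bounded chamber in Varchenko's theorem \cite{Var}, and one solution of the scattering equations per ordering in \cite{CMZ,ST}.
Our argument for reality is the one behind the Gauss--Lucas theorem.

Section~\ref{sec:model} replaces $L_u$ by a simpler function of the matrix $M$.
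Section~\ref{sec:polar} finds the critical points of that function and deduces Theorem~\ref{thm:main}.
Section~\ref{sec:real} shows that they are local maxima, which completes Theorem~\ref{thm:real}.

\section{Parametric Model}\label{sec:model}

From now on, all $u_{ij}$ are positive real numbers.
Let $U$ be the set of complex $2\times n$ matrices whose minors $p_{ij}$ are all nonzero.
The Cauchy--Binet formula says that $\sum_{i<j}p_{ij}^2=\det(MM^T)$.
Hence $X$ is the image of
\[
  \varphi\colon\{M\in U : \det(MM^T)\neq0\}\to X,\qquad M\mapsto(p_{ij}^2)_{i<j}.
\]
Note that $\varphi(gM)=\varphi(M)$ for $g\in\mathrm{GL}_2(\CC)$.
We first check that critical points may be computed in this parameterization.

\begin{lemma}\label{lem:smooth}
  The variety $X$ is smooth, and $\varphi$ is a submersion.
\end{lemma}

\begin{proof}
  By $\mathrm{GL}_2$-invariance, it suffices to consider matrices in \emph{normal form}, meaning that the first two columns form the identity matrix.
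  In the chart $q_{12}=1$ we then have $q_{1i}=y_i^2$ and $q_{2i}=x_i^2$ for $i\geq3$, and
  \[
    (q_{ij}-q_{1i}q_{2j}-q_{2i}q_{1j})^2=4\,q_{1i}q_{2i}q_{1j}q_{2j}\qquad\text{for }3\leq i<j\leq n.
  \]
  Let $Z$ be the set of solutions of these equations with all coordinates nonzero.
  On $Z$ the right side is nonzero, so $q_{ij}$ is a simple root of its equation.
  By the implicit function theorem, $Z$ is a complex manifold with local coordinates $q_{1i},q_{2i}$ for $i\geq3$.
  Since $x_i,y_i\neq0$, the map $\varphi$ is a local biholomorphism from the matrices in normal form to $Z$.
  In particular, its image $X$ is open in $Z$.
\end{proof}

Thus $\varphi(M)$ is critical for $L_u$ if and only if $M$ is critical for
\[
  \ell(M)=L_u(\varphi(M))=F(M)-N\log\det(MM^T),\qquad\text{where } F(M)=\sum_{i<j}u_{ij}\log p_{ij}^2.
\]
The determinant couples all the columns.
The main step of the proof is to trade it for a trace.
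On $U$, define
\[
  G(M)=F(M)-\operatorname{tr}(MM^T)=F(M)-\sum_{i=1}^n(x_i^2+y_i^2).
\]

\begin{lemma}\label{lem:trace}
  Every critical point of $G$ satisfies $MM^T=N\,\Id$.
  The critical points of $L_u$ are exactly the images under $\varphi$ of the critical points of $G$.
\end{lemma}

\begin{proof}
  Written as $2\times n$ matrices, the two gradients are
  \[
    \nabla\ell=\nabla F-2N(MM^T)^{-1}M\qquad\text{and}\qquad\nabla G=\nabla F-2M.
  \]
  They agree whenever $MM^T=N\,\Id$.
  Differentiating $F(gM)=F(M)+2N\log\det g$ at $g=\Id$ gives $(\nabla F)M^T=2N\,\Id$.
  So $\nabla G=0$ implies $MM^T=N\,\Id$, and hence $\nabla\ell=0$.

  Conversely, let $\varphi(M)$ be critical for $L_u$.
  Any two invertible complex symmetric $2\times2$ matrices are congruent, so after replacing $M$ by some $gM$ we have $MM^T=N\,\Id$.
  Then $\nabla G=\nabla\ell=0$.
\end{proof}

\section{Polar Coordinates on the Parametric Model}\label{sec:polar}

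We now separate the lengths of the columns from their directions.
All vectors $\theta\in\CC^n$ below are assumed to satisfy $\theta_i-\theta_j\notin\pi\ZZ$ for $i\neq j$.
Let $M(\theta)\in U$ be the matrix with columns $\sqrt{u_i}\,(\cos\theta_i,\sin\theta_i)^T$, and set
\[
  E(\theta)=\sum_{i<j}u_{ij}\log\sin^2(\theta_i-\theta_j).
\]
The left side of \eqref{eq:cot} is $\frac12\,\partial E/\partial\theta_i$.

\begin{lemma}\label{lem:polar}
  The critical points of $G$ are the matrices $M(\theta)$, where $\theta\in\CC^n$ solves \eqref{eq:cot}.
\end{lemma}

\begin{proof}
  Scaling column $i$ by $\lambda$ adds $2u_i\log\lambda$ to $F$, so
  \[
    x_i\frac{\partial G}{\partial x_i}+y_i\frac{\partial G}{\partial y_i}=2u_i-2(x_i^2+y_i^2).
  \]
  At a critical point we therefore have $x_i^2+y_i^2=u_i$ for all $i$, which means that $M=M(\theta)$ for some $\theta\in\CC^n$.
  Near any matrix $M(\theta)$, the substitution $(x_i,y_i)=r_i(\cos\theta_i,\sin\theta_i)$ gives holomorphic local coordinates, because its Jacobian determinant $r_i=\sqrt{u_i}$ is nonzero.
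  In these coordinates $p_{ij}=r_ir_j\sin(\theta_j-\theta_i)$, and
  \begin{equation}\label{eq:split}
    G=\sum_{i=1}^n\big(u_i\log r_i^2-r_i^2\big)+E(\theta).
  \end{equation}
  The derivatives in the $r_i$ vanish at $r_i=\sqrt{u_i}$, and those in the $\theta_i$ give \eqref{eq:cot}.
\end{proof}

By Lemmas~\ref{lem:trace} and \ref{lem:polar}, the critical points of $L_u$ are the points $q(\theta)$ in \eqref{eq:q}, where $\theta$ runs over the complex solutions of \eqref{eq:cot}.
The coordinates of each such $q(\theta)$ sum to $1$, since $\det(MM^T)=N^2$.
Both \eqref{eq:q} and \eqref{eq:cot} are unchanged if we add one constant to all angles, or add $\pi$ to a single angle.
We may therefore assume that $\theta_n=0$.

\begin{lemma}\label{lem:real}
  Every solution $\theta\in\CC^n$ of \eqref{eq:cot} with $\theta_n=0$ is real.
\end{lemma}

\begin{proof}
  The identity $2\cos z\,\sin\bar z=\sin(z+\bar z)-\sin(z-\bar z)$ gives
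  \[
    \im\cot z=-\frac{\sinh(2\im z)}{2\,|\sin z|^2}.
  \]
  Choose $i$ for which $\im\theta_i$ is largest.
  Every term of the $i$th equation in \eqref{eq:cot} then has imaginary part $\leq0$, with equality only if $\im\theta_j=\im\theta_i$.
  The terms sum to zero, so all $\theta_j$ have the same imaginary part, namely $\im\theta_n=0$.
\end{proof}

After reduction modulo $\pi$, such a solution lies in one of the $(n-1)!$ open simplices
\[
  \Delta_\sigma=\{0=\theta_n<\theta_{\sigma(1)}<\cdots<\theta_{\sigma(n-1)}<\pi\},
\]
where $\sigma$ is a permutation of $\{1,\ldots,n-1\}$.
These simplices correspond to the cyclic orders of $\{1,\ldots,n\}$.

\begin{lemma}\label{lem:concave}
  Each $\Delta_\sigma$ contains exactly one solution of \eqref{eq:cot}, and this solution is the unique maximizer of $E$ on $\Delta_\sigma$.
\end{lemma}

\begin{proof}
  The left sides of \eqref{eq:cot} sum to zero, so the $n$th equation is redundant.
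  Hence the solutions in $\Delta_\sigma$ are the critical points of $E|_{\Delta_\sigma}$.
  The second derivative of $\log\sin^2t$ is $-2/\sin^2t<0$.
  Thus every term of $E$ is concave on $\Delta_\sigma$, and the partial sum $\sum_{i<n}u_{in}\log\sin^2\theta_i$ is strictly concave.
  So $E|_{\Delta_\sigma}$ is strictly concave and has at most one critical point.
  All terms of $E$ are $\leq0$, and at each boundary point of $\Delta_\sigma$ one of them tends to $-\infty$.
  Therefore $E$ attains a maximum on $\Delta_\sigma$.
\end{proof}

It remains to decide when two of these solutions give the same point of $X$.

\begin{proposition}\label{prop:count}
  For positive data $u$, the function $L_u$ has exactly $(n-1)!/2$ critical points, one for each cyclic order up to reversal.
\end{proposition}

\begin{proof}
  We show that $\theta\mapsto q(\theta)$ is two-to-one on the $(n-1)!$ solutions from Lemma~\ref{lem:concave}.
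  Since its coordinates sum to $1$, the projective point $q(\theta)$ determines every $\sin^2(\theta_i-\theta_j)$, and hence the numbers
  \[
    \cos(2\theta_i-2\theta_j)=\cos2\theta_i\cos2\theta_j+\sin2\theta_i\sin2\theta_j,\qquad 1\leq i,j\leq n.
  \]
  Taking $j=n$ recovers each $\cos2\theta_i$.
  We then know all products $\sin2\theta_i\sin2\theta_j$, and so we know the vector $(\sin2\theta_i)_i$ up to one global sign.
  Thus $q(\theta)$ determines $\theta$ modulo $\pi$ up to $\theta\mapsto-\theta$.
  Conversely, this involution preserves \eqref{eq:q} and \eqref{eq:cot}.
  It reverses the order of $\theta_1,\ldots,\theta_{n-1}$ in $(0,\pi)$, so it fixes no simplex, as $n-1\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  A polynomial that vanishes on all positive vectors is zero, so every nonempty Zariski open subset of $\CC^{\binom n2}$ contains a positive $u$.
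  Hence the count in Proposition~\ref{prop:count} is the ML degree.
\end{proof}

\section{Real Solutions}\label{sec:real}

Section~\ref{sec:polar} shows that all critical points are probability distributions in the model.
The splitting \eqref{eq:split} also determines their type.

\begin{proof}[Proof of Theorem~\ref{thm:real}]
  Only the last sentence of the theorem is left to prove.
  Let $\hat\theta\in\Delta_\sigma$ solve \eqref{eq:cot}, and let $q\in X$ be a real point close to $q(\hat\theta)$.
  By the proof of Lemma~\ref{lem:smooth}, $q$ is represented by a matrix in normal form that is close to the normal form of $M(\hat\theta)$.
  This matrix is real, because $x_i^2=q_{2i}/q_{12}$ and $y_i^2=q_{1i}/q_{12}$ are positive.
  Multiplying it by the first $2\times2$ block of $M(\hat\theta)$ gives a real representative $M$ of $q$ close to $M(\hat\theta)$.
  The map $M\mapsto\sqrt N\,(MM^T)^{-1/2}M$ is continuous and fixes $M(\hat\theta)$, so we may also assume that $MM^T=N\,\Id$.
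  Then
  \[
    L_u(q)=G(M)+2N-2N\log N,
  \]
  and the same identity holds for $q(\hat\theta)$ and $M(\hat\theta)$.

  Write $M$ in real polar coordinates $(r,\theta)$ with $r_i>0$ and $\theta$ close to $\hat\theta$.
  The function $u_i\log r_i^2-r_i^2$ has its unique maximum at $r_i=\sqrt{u_i}$.
  By Lemma~\ref{lem:concave}, $E(\theta)\leq E(\hat\theta)$, with equality only if $\theta-\hat\theta$ is a multiple of $(1,\ldots,1)$.
  Now \eqref{eq:split} gives $L_u(q)\leq L_u(q(\hat\theta))$, with equality only if $q=q(\hat\theta)$.
\end{proof}

At a critical point, $L_u(q(\theta))=E(\theta)+\sum_iu_i\log u_i-2N\log N$.
The maximum likelihood estimate can therefore be found by solving $(n-1)!/2$ strictly concave maximization problems in $n-1$ variables and comparing the values of $E$.

\begin{remark}
  Zero counts are allowed in part of Theorem~\ref{thm:real}.
  Suppose that $u_{ij}\geq0$ and that the graph on $\{1,\ldots,n\}$ with edges $\{ij:u_{ij}>0\}$ is connected.
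  Then all $u_i$ are positive, so Lemmas~\ref{lem:trace} and \ref{lem:polar} are unaffected.
  In Lemma~\ref{lem:real}, the maximal imaginary part propagates along edges.
  In Lemma~\ref{lem:concave}, the Hessian form $-2\sum_{i<j}u_{ij}(\xi_i-\xi_j)^2/\sin^2(\theta_i-\theta_j)$ is still negative definite on $\{\xi_n=0\}$.
  Hence every critical point remains real, positive, and a strict local maximum, although some simplices may contain no solution.
\end{remark}

The computations in Lemmas~\ref{lem:trace} and \ref{lem:polar} that fix $MM^T$ and the column lengths work equally for $d\times n$ matrices.
What is special about $d=2$ is that a direction is a single angle.
No analogue of Lemma~\ref{lem:real} should be expected for $d\geq3$, since non-real critical points occur numerically for $\sGr(3,6)$ \cite[Example 4.1]{Fri}.

\end{document}
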